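# A short proof of Wang's non-compact Khovanskii–Teissier inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Wang proved a Khovanskii–Teissier inequality on complete Kähler manifolds of finite volume, using a mixed Hodge theory and a Hörmander-type estimate for differential forms. We prove the full theorem from two short lemmas: one on the roots of a polynomial, and a cut-off argument for functions. The proof uses no Hodge theory and solves no differential equation.

## 1. Introduction

Manifolds are connected and forms are smooth. We put $d^c=i(\bar\partial-\partial)$ and usually omit wedge signs. As in [W1], a Kähler form $\omega$ on $X$ is *complete* if there is a smooth proper function $\rho:X\to[0,\infty)$ with $|d\rho|_\omega\le 1$, that is,

$$d\rho\wedge d^c\rho\le\omega. \tag{1}$$

A different normalization of the norm only rescales $\rho$. A Kähler form that dominates a positive constant multiple of a complete one is complete.

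**Theorem 1** (Wang [W1, Theorem 3.1]). *Let $(X,\hat\omega)$ be a complete Kähler manifold of dimension $n$ and finite volume, and let $2\le m\le n$. Let $\alpha_1,\alpha_2,\alpha_{m+1},\dots,\alpha_n$ be closed $(1,1)$-forms with $0\le\alpha_j\le\hat\omega$. Put $T=\alpha_{m+1}\cdots\alpha_n$, with $T=1$ if $m=n$, and*

$$F(t)=\int_X\big(t\alpha_1+(1-t)\alpha_2\big)^m\,T .$$

*Then $-\log F$ is convex on $(0,1)$.*

We show that $F^{1/m}$ is concave on $[0,1]$. In particular, either $F>0$ on $(0,1)$, or $F\equiv0$ and $-\log F\equiv+\infty$.

### Previous work

The compact case goes back to Khovanskii and Teissier for projective varieties, and to Gromov [Gr] for Kähler manifolds. The simplest compact proof I know solves a scalar Laplace equation to make a $(1,1)$-form pointwise primitive, and then applies Alexandrov's inequality for mixed discriminants [A]. See Xiao [X, §3.2] for a general version. That argument does not carry over as it stands to non-compact $X$. The Laplacian need not have closed range in $L^2$, and an exact solution would have to be controlled at infinity before Stokes' theorem could be applied.

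The only earlier proofs of Theorem 1 that I know are Wang's proof in [W1] and its variant in [W2]. Both rest on Timorin's mixed Hodge–Riemann relations [T], a Hodge theory for forms divisible by $T$, and an $L^2$ existence theorem in that theory.

Theorem 1 implies the Alexandrov–Fenchel inequality for convex bodies. That consequence has short direct proofs by Shenfeld and van Handel [SvH] and by Cordero-Erausquin, Klartag, Mérigot and Santambrogio [CKMS]. They use spectral arguments on the sphere or for polytopes, and do not treat Theorem 1.

### What is new

The contribution is the proof. An exactly primitive form is not needed: it is enough to make the trace small in $L^2$, and *compactly supported* potentials achieve this. Such potentials leave the intersection numbers unchanged, so there are no boundary terms to estimate. This gives the following Hodge index inequality, of which Theorem 1 is an immediate consequence.

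**Theorem 2.** *Let $(X,\omega)$ be a complete Kähler manifold of dimension $n\ge2$. Let $S=\beta_1\cdots\beta_{n-2}$ be a product of Kähler forms with $\int_X\omega^2S<\infty$. If $\theta$ is a closed real $(1,1)$-form with $-C\omega\le\theta\le C\omega$ for some constant $C$, then*

$$\Big(\int_X\theta^2S\Big)\Big(\int_X\omega^2S\Big)\le\Big(\int_X\theta\,\omega S\Big)^2 .$$

Unlike the $L^2$ estimate in [W1], this assumes no comparison between the $\beta_j$ and $\omega$. The two proofs of Theorem 1 compare as follows.

| Step | In [W1], with its input from [W2] | Here |
|---|---|---|
| Linear algebra | Mixed hard Lefschetz and Hodge–Riemann theorems, Lefschetz decomposition, mixed star operator | Lemma 3 |
| Differential identities | Mixed Kähler and Bochner–Kodaira–Nakano identities | Stokes' theorem |
| Existence | An elliptic system on $1$-forms, solved with a sharp estimate | No equation is solved |
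| Behaviour at infinity | Cut-offs for forms, and a comparison of mixed and usual norms | One cut-off for a function, in Lemma 4 |

The individual ingredients are classical. Lemma 3 is Alexandrov's inequality, proved by the hyperbolic polynomial method of Gårding [Gå] and Khovanskii [K]. Lemma 4 is the dual form of the $L^2$ Liouville theorem, proved with the cut-offs of Gaffney [Ga] and Yau [Y]. Density is used in place of solvability for variance inequalities in [CFM]. Integrating Alexandrov's inequality to obtain an $L^2$ norm is also the key step of [SvH].

Section 2 is the whole proof. Beyond calculus and elementary Hilbert space theory, it uses one textbook fact.

> **Weyl's lemma** [H, Corollary 8.3.2]. If $A$ is a smooth, symmetric, positive definite matrix function on an open subset of $\mathbb R^N$, then every distributional solution of $\operatorname{div}(A\nabla h)=0$ is smooth.

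The appendix replaces even this by a short direct argument.

## 2. The proof

We use the following elementary fact at a point of $X$.

**(P)** *A product of $n$ semipositive $(1,1)$-forms is nonnegative. It is positive if one factor is nonzero and the others are positive definite.*

Indeed, each factor is a sum of forms $i\ell\wedge\bar\ell$ with $\ell$ of type $(1,0)$. A product of $n$ such forms is $|\det(\ell_1,\dots,\ell_n)|^2$ times a fixed positive volume form. In the second case, we can choose one $\ell$ from each factor in turn so as to obtain a basis.

### The pointwise inequality

In the next lemma we work at one point, and identify top-degree forms with numbers by means of a positive volume form.

**Lemma 3.** *Let $\omega,\beta_1,\dots,\beta_{n-2}$ be positive definite $(1,1)$-forms and let $S=\beta_1\cdots\beta_{n-2}$. Every real $(1,1)$-form $\sigma$ satisfies*

$$(\sigma^2S)(\omega^2S)\le(\sigma\omega S)^2 .$$

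*Proof.* Let $\mathcal H$ be the set of forms $\xi+i\eta$, where $\xi,\eta$ are real $(1,1)$-forms and $\eta$ is positive definite. Put $S_k=\beta_1\cdots\beta_k$ and $S_0=1$. We claim that

$$\gamma^{n-k}S_k\ne0\qquad\text{for all }\gamma\in\mathcal H,\quad 0\le k\le n-2 .$$

For $k=0$, diagonalize $\xi$ with respect to $\eta$. The eigenvalues $\lambda_j$ are real, so $\gamma^n=\prod_j(\lambda_j+i)\,\eta^n\neq0$.

Suppose the claim holds for some $k<n-2$, and let $\gamma\in\mathcal H$. By (P), the polynomial

$$p(z)=(\gamma+z\beta_{k+1})^{n-k}S_k$$

has degree $n-k$. If $\operatorname{Im}z\ge0$, then $\gamma+z\beta_{k+1}\in\mathcal H$. Hence all roots $z_j$ of $p$ have $\operatorname{Im}z_j<0$, and $p'(0)/p(0)=-\sum_j1/z_j$ has negative imaginary part. Thus $p'(0)=(n-k)\gamma^{n-k-1}S_{k+1}$ is nonzero, which proves the claim.

By the case $k=n-2$, the real quadratic polynomial $(\sigma+z\omega)^2S$ has no root with $\operatorname{Im}z>0$. Its discriminant is therefore nonnegative. ∎

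### The density lemma

Let $\omega$ and $S$ be as in Theorem 2. Then $\mu=\omega^2S$ is a positive volume form of finite mass. For a real $2$-form $\sigma$ and real functions $u,v$, define

$$\operatorname{tr}\sigma=\frac{\sigma\,\omega S}{\mu},\qquad Lu=\operatorname{tr}(dd^cu),\qquad\langle du,dv\rangle=\operatorname{tr}(du\wedge d^cv).$$

Only the $(1,1)$-part of $du\wedge d^cv$ contributes to the trace, and it equals $i\partial u\wedge\bar\partial v+i\partial v\wedge\bar\partial u$. So $\langle\cdot,\cdot\rangle$ is symmetric, and it is positive definite by (P). Write $|\cdot|$ for its norm. By (1) and (P),

$$|d\rho|^2\le\operatorname{tr}\omega=1. \tag{2}$$

Since $\omega S$ is closed, Stokes' theorem applied to $v\,d^cu\wedge\omega S$ gives

$$\int_X v\,Lu\;\mu=-\int_X\langle du,dv\rangle\,\mu\qquad\big(u\in C_c^\infty(X),\ v\in C^\infty(X)\big). \tag{3}$$

In real local coordinates, $\langle du,dv\rangle\mu=(A\nabla u\cdot\nabla v)\,dx$ with $A$ smooth, symmetric and positive definite. By (3), $(Lu)\mu=\operatorname{div}(A\nabla u)\,dx$.

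**Lemma 4.** *Every $f\in L^2(\mu)$ with $\int_Xf\mu=0$ is an $L^2(\mu)$-limit of functions $Lu$ with $u\in C_c^\infty(X)$.*

*Proof.* It suffices to show that any $h\in L^2(\mu)$ orthogonal to $L(C_c^\infty(X))$ is constant. Locally such an $h$ solves $\operatorname{div}(A\nabla h)=0$ as a distribution, so it is smooth by Weyl's lemma. For $\chi\in C_c^\infty(X)$, take $u=\chi^2h$ and $v=h$ in (3):

$$0=\int_X\langle d(\chi^2h),dh\rangle\,\mu=\int_X|d(\chi h)|^2\mu-\int_Xh^2|d\chi|^2\mu. \tag{4}$$

Choose $\chi=\kappa(\rho/R)$, where $\kappa$ is smooth, $\kappa=1$ on $(-\infty,1]$, $\kappa=0$ on $[3,\infty)$, and $|\kappa'|\le1$. Then (2) and (4) give

$$\int_{\{\rho<R\}}|dh|^2\mu\le\frac1{R^2}\int_Xh^2\mu .$$

Letting $R\to\infty$ gives $dh=0$. As $X$ is connected, $h$ is constant. ∎

### Proof of Theorem 2

The forms $a=(C\omega+\theta)/2$ and $b=(C\omega-\theta)/2$ are semipositive. By (P), we have $|\operatorname{tr}\theta|\le C$ and

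$$|\theta^2S|=|(a-b)^2S|\le(a+b)^2S=C^2\mu .$$

So the integrals in the theorem converge absolutely.

Let $u\in C_c^\infty(X)$. Since $\theta$ and $S$ are closed,

$$(\theta+dd^cu)^2S-\theta^2S=d\big(d^cu\wedge(2\theta+dd^cu)\,S\big),$$

which is the differential of a compactly supported form. Lemma 3 says that $\sigma^2S\le(\operatorname{tr}\sigma)^2\mu$ for every real $(1,1)$-form $\sigma$. Therefore

$$\int_X\theta^2S=\int_X(\theta+dd^cu)^2S\le\int_X(\operatorname{tr}\theta+Lu)^2\,\mu. \tag{5}$$

Let $c=\int_X\theta\omega S\big/\int_X\mu$ be the mean of $\operatorname{tr}\theta$. By Lemma 4, there are $u_k\in C_c^\infty(X)$ with $Lu_k\to c-\operatorname{tr}\theta$ in $L^2(\mu)$. Passing to the limit in (5) gives $\int_X\theta^2S\le c^2\int_X\mu$, which is the assertion. ∎

### Proof of Theorem 1

By (P), every product of $n$ forms taken from $\hat\omega$ and the $\alpha_j$ lies between $0$ and $\hat\omega^n$, and so is integrable. For $\varepsilon>0$, put

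$$\omega_t=t\alpha_1+(1-t)\alpha_2+\varepsilon\hat\omega,\qquad T_\varepsilon=\prod_{j>m}(\alpha_j+\varepsilon\hat\omega),\qquad F_\varepsilon(t)=\int_X\omega_t^m\,T_\varepsilon .$$

Expanding the product shows that $F_\varepsilon(t)$ is a polynomial in $(t,\varepsilon)$. In particular, we may differentiate under the integral, and $F_\varepsilon\to F$ as $\varepsilon\to0$.

Fix $t\in[0,1]$ and set $\omega=\omega_t$, $S=\omega_t^{m-2}T_\varepsilon$ and $\theta=\alpha_1-\alpha_2$. Since $\omega\ge\varepsilon\hat\omega$, the form $\omega$ is complete and $\pm\theta\le\omega/\varepsilon$. The form $S$ is a product of $n-2$ Kähler forms, and

$$F_\varepsilon=\int_X\omega^2S\in(0,\infty),\qquad F_\varepsilon'=m\int_X\theta\omega S,\qquad F_\varepsilon''=m(m-1)\int_X\theta^2S .$$

Theorem 2 gives $F_\varepsilon F_\varepsilon''\le\frac{m-1}{m}(F_\varepsilon')^2$, that is, $(F_\varepsilon^{1/m})''\le0$. Letting $\varepsilon\to0$, we find that $F^{1/m}$ is concave on $[0,1]$. Since $-\log$ is convex and decreasing, $-\log F=-m\log F^{1/m}$ is convex. ∎

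For $m=2$, squaring $2F(\tfrac12)^{1/2}\ge F(0)^{1/2}+F(1)^{1/2}$ yields the form stated in [W1, Theorem 1.1]:

$$\Big(\int_X\alpha_1\alpha_2T\Big)^2\ge\Big(\int_X\alpha_1^2T\Big)\Big(\int_X\alpha_2^2T\Big). \tag{6}$$

## 3. Application to convex bodies

For completeness we deduce the Alexandrov–Fenchel inequality. We follow [Gr] and [W1], with a simpler complete metric than the one in [W1].

Let $K_1,\dots,K_n\subset\mathbb R^n$ be compact convex sets with nonempty interior. Their mixed volumes are the symmetric coefficients in

$$\operatorname{vol}\Big(\sum_j t_jK_j\Big)=\sum_{j_1,\dots,j_n}V(K_{j_1},\dots,K_{j_n})\,t_{j_1}\cdots t_{j_n}\qquad(t_j>0).$$

**Corollary 5.** $V(K_1,K_2,K_3,\dots,K_n)^2\ge V(K_1,K_1,K_3,\dots,K_n)\,V(K_2,K_2,K_3,\dots,K_n)$.

*Proof.* Let $X=\mathbb C^n/i\mathbb Z^n$, with coordinates $x+iy$. If $\phi(x)$ is smooth with positive definite Hessian, then $dd^c\phi=\sum\phi_{x_kx_l}\,dx_k\wedge dy_l$ is Kähler and $\nabla\phi$ is injective. Hence

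$$\frac1{n!}\int_X(dd^c\phi)^n=\int_{\mathbb R^n}\det D^2\phi\;dx=\operatorname{vol}\big(\nabla\phi(\mathbb R^n)\big). \tag{7}$$

Put $\phi_j(x)=\log\int_{K_j}e^{x\cdot p}\,dp$ and $\alpha_j=dd^c\phi_j$. The gradient and Hessian of $\phi_j$ are the mean and covariance of a positive probability density on $K_j$. So $\nabla\phi_j\in K_j$ and $D^2\phi_j>0$.

If $K_j$ contains the ball $B(q_j,2r)$, then integrating over the part of this ball where $x\cdot(p-q_j)\ge r|x|$ gives

$$\phi_j(x)-x\cdot q_j\ge r|x|-O(1).$$

Let $\phi=\sum t_j\phi_j$ with all $t_j>0$. For interior points $q_j\in K_j^\circ$, the function $\phi(x)-x\cdot\sum t_jq_j$ therefore attains its minimum, and $\nabla\phi=\sum t_jq_j$ there. Thus

$$\sum t_jK_j^\circ\subset\nabla\phi(\mathbb R^n)\subset\sum t_jK_j .$$

The first set is convex and its closure is the last, so all three have the same volume. Comparing coefficients in (7) gives

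$$\int_X\alpha_{j_1}\cdots\alpha_{j_n}=n!\,V(K_{j_1},\dots,K_{j_n}).$$

Now let $\psi(x)=\sum_k\int_0^{x_k}\arctan s\,ds$ and $\hat\omega=dd^c(\psi+\sum_j\phi_j)$. Then $\alpha_j\le\hat\omega$. The potential has bounded gradient, so $\hat\omega$ has finite volume by (7). Moreover,

$$\hat\omega\ge dd^c\psi=\sum_k\frac{dx_k\wedge dy_k}{1+x_k^2},$$

so the proper function $\rho=\frac12\log(1+|x|^2)$ satisfies

$$|d\rho|^2_{\hat\omega}\le\sum_k\frac{(1+x_k^2)\,x_k^2}{(1+|x|^2)^2}\le1 .$$

Thus $\hat\omega$ is complete, and (6) is the desired inequality. ∎

## Appendix. Doing without Weyl's lemma

Lemma 4 needs only that $h\in W^{1,2}_{\rm loc}$. Indeed, (3) then holds with $v=h$, so $\int_X\langle du,dh\rangle\mu=0$ for $u\in C_c^\infty(X)$. By density this extends to $u=\chi^2h$. This gives (4), and the rest of the proof is unchanged.

We prove that $h\in W^{1,2}_{\rm loc}$ by Friedrichs' mollifier argument. Work in a chart of real dimension $N=2n$, where $h\in L^2_{\rm loc}$ and $\operatorname{div}(A\nabla h)=0$ as a distribution. Let $\eta_\delta$ be a standard mollifier, and put

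$$h_\delta=h*\eta_\delta,\qquad R_\delta=A\nabla h_\delta-(A\nabla h)*\eta_\delta .$$

By the definition of distributional derivatives,

$$R_\delta(x)=\int\Big[\big(A(x)-A(y)\big)(\nabla\eta_\delta)(x-y)+(\operatorname{div}A)(y)\,\eta_\delta(x-y)\Big]h(y)\,dy .$$

On compact sets, the kernel in brackets is $O(\delta^{-N})$ and vanishes for $|x-y|>\delta$. By Young's inequality, $R_\delta$ and $h_\delta$ are bounded in $L^2_{\rm loc}$ as $\delta\to0$.

Fix a smooth cut-off $\zeta$ with compact support in the chart. For small $\delta$, the smooth vector field $A\nabla h_\delta-R_\delta$ is divergence-free near $\operatorname{supp}\zeta$. Pairing it with $\nabla(\zeta^2h_\delta)$ gives

$$\int\zeta^2A\nabla h_\delta\cdot\nabla h_\delta=\int\zeta^2R_\delta\cdot\nabla h_\delta+2\int\zeta h_\delta\,(R_\delta-A\nabla h_\delta)\cdot\nabla\zeta .$$

By the positivity of $A$ and the Cauchy–Schwarz inequality, $M_\delta=\|\zeta\nabla h_\delta\|_{L^2}$ satisfies $M_\delta^2\le C'(M_\delta+1)$, with $C'$ independent of $\delta$. So $\nabla h_\delta$ is bounded in $L^2_{\rm loc}$. Since $h_\delta\to h$ in $L^2_{\rm loc}$, it follows that $h\in W^{1,2}_{\rm loc}$. ∎

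## References

[A] A. D. Alexandrov, *On the theory of mixed volumes of convex bodies IV: Mixed discriminants and mixed volumes*, Mat. Sb. 3 (1938), 227–251.

[CFM] D. Cordero-Erausquin, M. Fradelizi and B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004), 410–427.

[CKMS] D. Cordero-Erausquin, B. Klartag, Q. Mérigot and F. Santambrogio, *One more proof of the Alexandrov–Fenchel inequality*, C. R. Math. 357 (2019), 676–680.

[Ga] M. P. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954), 140–145.

[Gå] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.

[Gr] M. Gromov, *Convex sets and Kähler manifolds*, in: Advances in Differential Geometry and Topology, World Scientific, 1990, 1–38.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

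[K] A. G. Khovanskii, *Analogues of the Aleksandrov–Fenchel inequalities for hyperbolic forms*, Soviet Math. Dokl. 29 (1984), 710–713.

[SvH] Y. Shenfeld and R. van Handel, *Mixed volumes and the Bochner method*, Proc. Amer. Math. Soc. 147 (2019), 5385–5402.

[T] V. A. Timorin, *Mixed Hodge–Riemann bilinear relations in a linear context*, Funktsional. Anal. i Prilozhen. 32 (1998), 63–68.

[W1] X. Wang, *A remark on the Alexandrov–Fenchel inequality*, J. Funct. Anal. 274 (2018), 2061–2088; arXiv:1705.09933.

[W2] X. Wang, *Notes on variation of Lefschetz star operator and $T$-Hodge theory*, arXiv:1708.07332.

[X] J. Xiao, *Hodge-index type inequalities, hyperbolic polynomials and complex Hessian equations*, arXiv:1810.04662.

[Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976), 659–670.
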